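# A short proof of the K-theory realization theorem for modular functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriz and Lai showed that a Clifford modular functor has a realization as a two-dimensional topological field theory with values in modules over twisted K-theory. We give a short proof based on two observations. Finite-dimensional bimodules with an odd operator already carry the product of graded K-theory. The passage from Riemann surfaces to topological surfaces needs only the contractibility of Teichmüller space, and no projectively flat connection. The proof also shows that the realization is induced from an untwisted one.

## 1. Introduction

Let $K$ be periodic complex K-theory and let $G=K(\mathbb Z,3)$. Let $\mathbb K$ be twisted K-theory, the commutative ring spectrum parametrized over $G$ that is written $K/K(\mathbb Z,3)$ in [KL]. Let $\mathrm{Cob}$ be the spin cobordism multicategory written there as $B_2\mathcal A^{top}_{spin}$. Let $BG$ be the one-object multicategory whose multimorphism spaces are $G$, with composition given by multiplication. Section 2 recalls the remaining definitions.

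**Theorem A** (Kriz–Lai [KL, Theorem 2]). *A modular functor $\Phi$ determines a multifunctor $R_\Phi$ from $\mathrm{Cob}$ to $\mathbb K$-modules. Its topological twisting determines a multifunctor $\phi:\mathrm{Cob}\to BG$. On base spaces, the map that $R_\Phi$ assigns to a multimorphism $x$ is*
$$G^k\to G,\qquad (y_1,\dots,y_k)\mapsto \phi(x)\,y_1\cdots y_k .$$
*The same holds for projective modular functors.*

We also prove the following strengthening, which appears to be new.

**Theorem B.** *A modular functor $\Phi$ determines a symmetric monoidal functor $Z_\Phi:\mathrm{Cob}\to \mathrm{Mod}_K$. Its value on a circle has one summand $K$ for each label with even Clifford algebra and one summand $\Sigma K$ for each label with odd Clifford algebra. Moreover $R_\Phi\simeq \mathbb K\otimes_K Z_\Phi$, and $\phi$ is null-homotopic as a multifunctor.*

**Previous work.** Hu, Kriz and Kriz [HKK] realized ungraded topological modular functors, using the Elmendorf–Mandell machine. The proof of Theorem A in [KL] has three parts.

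1. Clifford bimodules are realized using Atiyah–Singer spaces of Fredholm operators, a topological Joyal–Street construction, May–Thomason rectification and the Elmendorf–Mandell machine.
2. Segal's projective flatness theorem [S2], whose proof is sketched, makes $\Phi$ topological up to scalars.
3. The scalars are handled by rectifying 2-weak multifunctors and by a parametrized Elmendorf–Mandell machine, whose details are omitted.

I know of no other proof of the whole theorem. For part 1, the best alternative I know is due to Aretz and Stehouwer [AS]. Without Fredholm operators, they make graded K-theory a lax symmetric monoidal functor on the Morita category of graded Banach algebras. They obtain the product from a Smith ideal built from the Clifford functor, and they prove a Clifford periodicity theorem. Their results are much more general than we need, and we do not use them.

**What is simpler here.**

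- In part 1, the product and its coherences come from the formula $D\otimes1+1\otimes D'$ on finite-dimensional bimodules. The Künneth property comes from one $2\times2$ matrix (Section 3).
- Part 2 is replaced by a linear contraction of Teichmüller space (Section 4). We construct $R_\Phi$ and $\phi$ without using or reproving Segal's theorem, and we check that our $\phi$ agrees with the one [KL] define by means of it.
- Part 3 becomes the universal property of a quotient (Section 5).

The product formula for operators is classical, and the idea of discarding modules with an extra Clifford generator is due to Atiyah, Bott and Shapiro [ABS]. Our morphism categories are instances of Quillen's construction $\langle S,X\rangle$ [Gy]. They are close to the models of K-theory in [S1] and [HST].

## 2. Definitions and standard facts

### Conventions

We use $\infty$-categories, so a multifunctor is a map of $\infty$-operads. Such a map can be represented by a strict multifunctor of topological multicategories after replacing the source by an equivalent one [CM, CHH]. A replacement of the source is also made in [KL].

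Let $\mathcal X_\bullet$ be a simplicial symmetric monoidal bicategory with a fixed set of objects. Take the classifying spaces of its morphism categories and realize in the simplicial direction. Both operations preserve finite products, so the result is a symmetric monoidal $\infty$-category $|\mathcal X|$.

### Modular functors

The bicategory $\mathcal D$ has finite products $\prod_s A_s$ of complex Clifford algebras as objects. The indices $s$ are called labels. Its 1-morphisms are finite-dimensional graded bimodules, and its 2-morphisms are even isomorphisms. It is symmetric monoidal under the graded tensor product. Write $\mathcal D_n$ for the version with continuous bundles of bimodules over $\Delta^n$. Thus $|\mathcal D|$ is $\mathcal D$ with the usual topology on its 2-morphisms.

The bicategory $\mathcal A$ has finite sets of periodic or antiperiodic circles as objects. Its 1-morphisms are spin Riemann surfaces with analytically parametrized boundary, and its 2-morphisms are holomorphic spin isomorphisms. Circles, regarded as *degenerate* annuli, are allowed as components and serve as identities. Taking isotopy classes of spin diffeomorphisms as 2-morphisms instead, and passing to classifying spaces, gives $\mathrm{Cob}$. There the identities are cylinders. Write $q:\mathcal A\to\mathrm{Cob}$ for the projection.

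A **modular functor** is a symmetric monoidal morphism of stacks $\Phi:\mathcal A\to\mathcal D$. It takes holomorphic families of surfaces to holomorphic bundles of bimodules, and it is continuous when round annuli degenerate to a circle. As in [KL, §6], it is normalized: its value on the outbound disc is an even line, supported at one label $1$ with $A_1=\mathbb C$.

### Twistings

Let $H$ be a connected $E_\infty$-group and $H\to\mathcal E$ a symmetric monoidal functor. Write $\mathcal E/H$ for the pushout of $*\leftarrow H\to\mathcal E$ in symmetric monoidal $\infty$-categories. It is the realization of the bar construction $\mathcal E\times H^\bullet$. Hence its mapping spaces are the homotopy orbits of those of $\mathcal E$ under $\Omega H$. It projects to $*/H=BH$.

Let $\mathcal L\subset\mathcal D$ consist of the object $\mathbb C$ and the even lines, so that $|\mathcal L|=G$. The quotient $\overline{\mathcal D}=\mathcal D/\mathcal L$ is $\mathcal D$ with the scalars $\mathbb C^\times$ added as 3-morphisms, as in [KL]. Write $p:\mathcal D\to\overline{\mathcal D}$ for the quotient map.

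A **projective modular functor** is a multifunctor $\Psi:\mathrm{Cob}\to\overline{\mathcal D}$. Its **topological twisting** is its projection to $B\mathcal L$. Restoring the topology on the scalars gives
$$\mathrm{Cob}\xrightarrow{\ \Psi\ }|\mathcal D|/G\longrightarrow BG ,$$
and this composite is $\phi$. For a modular functor $\Phi$, [KL] apply this definition to a projective modular functor $\overline\Phi$ equipped with an equivalence $\overline\Phi q\simeq p\Phi$ of morphisms of stacks. Segal's theorem supplies their $\overline\Phi$.

### Twisted K-theory

Let $V=\coprod_k BGL_k(\mathbb C)$, with the operations $\oplus$ and $\otimes$. Its group completion $V^{gp}$ is the $E_\infty$-ring $ku$, and $K=ku[\beta^{-1}]$. Here $\beta$ generates $\pi_2ku\cong\pi_2BGL_1(\mathbb C)$.

Lines are units of $K$. Delooping gives a symmetric monoidal functor $\tau:G\to\mathrm{Mod}_K$, written $g\mapsto K_g$. Parametrized $K$-modules are pairs $(X,\ X\to\mathrm{Mod}_K)$, with the external tensor product. Among them, $\mathbb K=(G,\tau)$ is a commutative algebra.

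Let $\mathrm{Tw}$ be the symmetric monoidal $\infty$-category of $\mathbb K$-modules whose base is a $G$-torsor. Taking the base gives a functor $\mathrm{Tw}\to BG$. Here the multimorphism $g$ of $BG$ is the map of torsors $(y_1,\dots,y_k)\mapsto gy_1\cdots y_k$. So Theorem A asks for a multifunctor $\mathrm{Cob}\to\mathrm{Tw}$ lying over $\phi$.

### Facts used

The first three are general category theory.

**(F1)** Let $\mathcal E$ be a small symmetric monoidal $\infty$-category with finite biproducts, preserved by $\otimes$ in each variable. The product-preserving functors $\mathcal E^{op}\to\mathrm{Sp}$ form a stable presentably symmetric monoidal $\infty$-category $\mathcal P(\mathcal E)$, naturally in $\mathcal E$. The Yoneda functor $\mathcal E\to\mathcal P(\mathcal E)$ is symmetric monoidal and preserves biproducts. Its values are compact generators, with mapping spectra $\mathcal E(x,y)^{gp}$. See [HA, §4.8.1] and [GGN, Corollary 2.5, Theorem 5.1].

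**(F2)** A stable presentably symmetric monoidal $\infty$-category whose unit $\mathbf 1$ is a compact generator is symmetric monoidally equivalent to $\mathrm{Mod}_{\mathrm{end}(\mathbf 1)}$ [HA, 7.1.2.7].

**(F3)** Let $W$ be a class of morphisms of $\mathcal E$ that is stable under tensoring with objects. Then $\mathcal E\to\mathcal E[W^{-1}]$ is the universal symmetric monoidal functor inverting $W$ [HA, 4.1.7.4].

The other three are classical complex analysis.

**(T1)** For $2g-2+b>0$, Teichmüller space $T_{g,b}$ classifies marked holomorphic families of $b$-pointed curves of genus $g$. It is diffeomorphic to a Euclidean space [H]. For $g\ge2$, the universal cover of the universal curve over $T_{g,0}$ is an open subset of $T_{g,0}\times\mathbb C$ [B].

**(T2)** On a closed connected Riemann surface, the holomorphic automorphisms isotopic to the identity form the identity component $\mathrm{Aut}_0$. The inclusion $\mathrm{Aut}_0\to\mathrm{Diff}_0$ is a homotopy equivalence [EE].

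**(T3)** Holomorphic principal bundles over convex open sets are trivial [G1]. Diffeomorphic real-analytic manifolds are analytically diffeomorphic [G2].

## 3. From bimodules to K-modules

**Proposition 1.** *There is a symmetric monoidal functor $\mathbf k:|\mathcal D|\to\mathrm{Mod}_K$ that preserves finite products and restricts to $\tau$ on $G$. It sends even Clifford algebras to $K$ and odd ones to $\Sigma K$. It sends a bundle $M^0\oplus M^1$ of super vector spaces to the class $[M^0]-[M^1]$.*

We enlarge $\mathcal D_n$ to a bicategory $\mathcal Q_n$ with the same objects.

- A 1-morphism is a pair $(M,D)$. Here $M$ is a bundle of bimodules over $\Delta^n$, and $D$ is an odd endomorphism that graded-commutes with both actions and has real eigenvalues at every point. Call the pair *acyclic* if $D$ is invertible everywhere.
- A 2-morphism $(M,D)\to(M',D')$ is a pair of even bimodule maps $i:M\to M'$ and $r:M'\to M$ commuting with the operators, such that $ri=1$ and $\ker r$ is acyclic.

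Composites and tensor products of 1-morphisms carry the operator $D\otimes1+1\otimes D'$. The sign rule gives
$$(D\otimes1+1\otimes D')^2=D^2\otimes1+1\otimes D'^2 .$$
Each eigenvalue of the right side is a sum of two nonnegative numbers, one from each factor. So the new operator has real eigenvalues, and **a product is acyclic as soon as one factor is**. It follows that $(i\otimes i',r\otimes r')$ is again a 2-morphism.

The associativity, unit and symmetry constraints of $\mathcal D_n$ are natural for both even and odd bimodule maps, so they commute with the operators. Thus $\mathcal Q_n$ is a symmetric monoidal bicategory. Setting $D=0$ gives a symmetric monoidal functor $|\mathcal D|\to|\mathcal Q|$.

The acyclic pairs form a full subcategory with initial object $0$. They therefore give a contractible subspace of each mapping space of $|\mathcal Q|$, and these subspaces are preserved by tensoring with any morphism. So a family of pairs over a $k$-cube, acyclic on the boundary, defines an element of $\pi_k$. The product of two such elements is represented by the tensor product of the families.

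**Lemma 2.** *Let $Q=|\mathcal Q|(\mathbb C,\mathbb C)$, an $E_\infty$-monoid under $\oplus$. The inclusion of even vector spaces induces an equivalence $ku\to Q^{gp}$. Under it, a bundle $M^0\oplus M^1$ has class $[M^0]-[M^1]$, and the family*
$$\left(\mathbb C^{1|1},\ \begin{pmatrix}0&\bar z\\ z&0\end{pmatrix}\right),\qquad z\in[-1,1]^2\subset\mathbb C,\tag{1}$$
*represents $\pm\beta$.*

*Proof.* Let $\mathcal M$ be the simplicial groupoid of pairs and isomorphisms, and let $\mathcal N\subset\mathcal M$ consist of the acyclic pairs. A chain of $k$ morphisms amounts to its source together with $k$ acyclic complements. So the nerve, with chains taken as a groupoid, is the bar construction $\mathcal M\times\mathcal N^\bullet$. Hence $Q$ is the cofibre of $|\mathcal N|\to|\mathcal M|$ in $E_\infty$-monoids.

Scaling $D$ to zero gives $|\mathcal M|\simeq V\times V$. In an acyclic pair, use $D$ to identify $M^0$ with $M^1$. What remains is the bundle $M^0$ with an automorphism $D^2$ having positive eigenvalues. Deforming this automorphism linearly to the identity gives $|\mathcal N|\simeq V$, mapping diagonally to $V\times V$.

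Group completion preserves cofibres, so we obtain a cofibre sequence
$$ku\xrightarrow{(1,1)}ku\oplus ku\longrightarrow Q^{gp}.$$
This proves the first two claims.

The family (1) comes from $\pi_2(BGL_1\times BGL_1,\,BGL_1)=\pi_1\mathbb C^\times$. Its class there is the winding number of $z$ on the boundary, which is a generator. This relative group maps isomorphically to $\pi_2(ku\oplus ku,\,ku)=\pi_2Q^{gp}$. ∎

*Proof of Proposition 1.* A bimodule over a product of algebras splits uniquely, together with its operator. So products of algebras are biproducts in $|\mathcal Q|$, the induced addition of morphisms is $\oplus$, and (F1) applies.

It also applies to the subcategory $\mathcal C\subset\mathcal D$ of algebras $\mathbb C^k$ and even bimodules, where the unit has endomorphism ring $V^{gp}=ku$. Naturality gives a map of $E_\infty$-rings from $ku$ to the endomorphism ring of the unit of $\mathcal P(|\mathcal Q|)$. By Lemma 2 this map is an equivalence. Invert $\beta$ by setting
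$$\mathcal P'=\mathcal P(|\mathcal Q|)\otimes_{\mathrm{Mod}_{ku}}\mathrm{Mod}_K .$$
The Clifford algebras are compact generators of $\mathcal P'$, and its unit has endomorphism ring $K$.

Every Clifford algebra is Morita equivalent, according to its parity, to $\mathbb C$ or to $C=\mathbb C[x]/(x^2-1)$ with $x$ odd. In particular $C\otimes C\simeq\mathbf 1$. We claim that $C\simeq\Sigma\mathbf 1$ in $\mathcal P'$.

Choose anticommuting odd involutions $x,e$ of $\mathbb C^{1|1}$. The first makes $\mathbb C^{1|1}$ a $C$-module. The family $(\mathbb C^{1|1},te)$, for $t\in[-1,1]$, is acyclic at the endpoints, so it defines a map $\xi:\Sigma\mathbf 1\to C$.

Under $C\otimes C\simeq\mathbf 1$, the tensor square of this family becomes a two-dimensional super vector space with operator $t_1e_1+t_2e_2$. Here $e_1,e_2$ are anticommuting odd involutions. In a suitable basis this is (1), with $z=t_1\pm it_2$. Therefore
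$$(C\otimes\xi)\circ(\xi\otimes\Sigma\mathbf 1)=\xi\otimes\xi=\pm\beta$$
is an equivalence. Since $C$ and $\Sigma\mathbf 1$ are invertible objects, $\xi$ has both a right and a left inverse. This proves the claim.

So the unit generates $\mathcal P'$, and $\mathcal P'\simeq\mathrm{Mod}_K$ by (F2). Define $\mathbf k$ to be the composite
$$|\mathcal D|\to|\mathcal Q|\to\mathcal P'\simeq\mathrm{Mod}_K.$$
On $|\mathcal C|$ it is the Yoneda functor to $\mathcal P(|\mathcal C|)=\mathrm{Mod}_{ku}$, followed by extension of scalars. Hence on $G\subset|\mathcal C|$ it is $\tau$. ∎

## 4. From Riemann surfaces to topological surfaces

A *family over $\Delta^n$* will mean a germ of a holomorphic family of spin surfaces along $\Delta^n$, inside its complex affine span $\mathbb C^n$. Degenerate components are kept constant. As usual, a holomorphic family of bordered surfaces is a holomorphic family of closed curves with holomorphically varying parametrized discs removed. These families are closed under gluing.

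Let $\mathcal A_n$ be the bicategory whose 1-morphisms are these families. Its 2-morphisms are isomorphisms of families, **two being identified if they have the same spin isotopy class**. The fibres of a family over $\Delta^n$ are canonically diffeomorphic up to isotopy. So $q$ induces a symmetric monoidal functor $q:|\mathcal A|\to\mathrm{Cob}$.

**Lemma 3.** *The functor $q$ maps the subspace of $|\mathcal A|(S,T)$ of surfaces without degenerate components by an equivalence to $\mathrm{Cob}(S,T)$.*

*Proof.* We show that the homotopy fibre over a surface $\Sigma$ is contractible. The target is constant in the simplicial direction, so the fibre can be computed degreewise. Since $q$ is faithful on 2-morphisms, it is the simplicial set of isomorphism classes of families marked by an isotopy class of spin diffeomorphisms from $\Sigma$.

A marking transports the spin structure, and isotopies lift to spin isotopies. So we may forget spin. The fibre is a product over the components of $\Sigma$. We may therefore assume that $\Sigma$ is connected, of genus $g$ with $b$ boundary circles.

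*Shrinking the discs.* Let $Y$ be the simplicial set of isomorphism classes of marked families of closed curves with $b$ disjoint sections and a germ of a fibre coordinate $z_j$ along each. Markings respect the points and their tangent directions. Let $Y^\rho\subset Y$ be the part where the inverse coordinates extend to disjoint embeddings of the closed disc of radius $\rho$.

Capping off the boundary identifies our fibre with $Y^1$. For $\rho\le1$, precomposing the disc embeddings with multiplication by $s\in[\rho,1]$ deforms $Y^\rho$ into $Y^1$ and preserves $Y^1$. By compactness of simplices, $Y=\bigcup_\rho Y^\rho$. Hence $Y^1\simeq Y$.

*Contracting $Y$.* Let $\mathcal T$ be the Teichmüller space of marked curves with $b$ points and a nonzero tangent vector at each. If $2g-2+b>0$, it is a principal $\mathbb C^b$-bundle over $T_{g,b}$. For $(g,b)=(0,0),(0,1),(0,2),(1,0)$ it is respectively a point, a point, $\mathbb C$ and the upper half-plane. By (T1) and (T3), $\mathcal T\cong\mathbb R^N$ real-analytically.

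Over a convex base, isomorphism classes of such marked families correspond to holomorphic maps to $\mathcal T$. In the four exceptional cases this uses that families of spheres are trivial, by (T3), and that families of tori have sections, since $H^1(\mathcal O)=H^2(\mathbb Z^2)=0$. Germs of holomorphic maps along $\Delta^n$ are the same as real-analytic maps $\Delta^n\to\mathcal T$.

On the universal family over $\mathcal T$, fix fibre coordinates $w_j$ at the marked points, with derivative $1$ on the given tangent vectors. In genus $0$ take Möbius coordinates. In positive genus, lift the sections to the universal cover, an open subset of $\mathcal T\times\mathbb C$, and take affine coordinates there.

An arbitrary choice of coordinates with these tangent vectors is uniquely of the form
$$z_j=w_j+f_j(t,w_j),\qquad f_j=O(w_j^2),$$
with $f_j$ a holomorphic germ along $\Delta^n\times\{0\}$. When $b>0$, the curve with its tangent vectors has no automorphisms unless $(g,b)=(0,1)$. In that case the automorphisms $w\mapsto w/(1+aw)$ are used up by requiring $f_1=O(w_1^3)$.

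Thus an $n$-simplex of $Y$ is a real-analytic map $\Delta^n\to\mathbb R^N$ together with the germs $f_j$. Multiplying all these data by $s\in[0,1]$ contracts $Y$. Both homotopies in this proof are made simplicial by taking $s$ to be an affine function on $\Delta^n$. ∎

Let $e_T:T\to T$ consist of a fixed round annulus on each circle of $T$. Let $W$ be the class of morphisms $e_T\sqcup\mathrm{id}_S$.

**Lemma 4.** *The functor $q$ induces an equivalence $|\mathcal A|[W^{-1}]\simeq\mathrm{Cob}$.*

*Proof.* The functor $q$ is the identity on objects and inverts $W$. Let $h_T$ be the presheaf on $|\mathcal A|$ represented by $T$, and put
$$\hat h_T=\operatorname{colim}\big(h_T\xrightarrow{e_T}h_T\xrightarrow{e_T}\cdots\big).$$
Composing with $e_T$ removes all degenerate components. So by Lemma 3 the natural map $\hat h_T\to\mathrm{Cob}(q(-),T)$ is an equivalence. In particular $\hat h_T$ inverts $W$.

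The map $h_T\to\hat h_T$ is a sequential composite of maps in $W$. So $\hat h_T$ is the $W$-localization of $h_T$, which is the presheaf represented by $T$ in $|\mathcal A|[W^{-1}]$. This proves full faithfulness. ∎

For a spin Riemann surface $X$, let $N(X)$ be the group of holomorphic spin automorphisms that are spin isotopic to the identity. It is a product over the components of $X$. A component with boundary contributes the trivial group, because automorphisms fix the boundary together with its spinors.

For a closed component, the homotopy equivalence (T2) lifts to the double covers formed by spin lifts. So the component contributes the identity component of a double cover of $\mathrm{Aut}_0$. This is $SL_2(\mathbb C)$ in genus $0$, a compact complex torus in genus $1$, and trivial otherwise. In particular,
$$N(X)\text{ has no nontrivial holomorphic characters.}\tag{2}$$

**Proposition 5.** *A modular functor $\Phi$ induces a symmetric monoidal functor $|\mathcal A|\to|\mathcal D|$. This factors, uniquely up to contractible choice, as $\Phi'q$ with $\Phi':\mathrm{Cob}\to|\mathcal D|$ symmetric monoidal.*

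*Proof.* The isomorphism class of a bimodule is locally constant in families. Letting annuli degenerate shows that $\Phi(e_T)$ is isomorphic to the identity bimodule. Together with Lemma 3, this shows that $\Phi$ gives a symmetric monoidal functor between the homotopy categories of $\mathrm{Cob}$ and $\mathcal D$.

To define $\Phi$ on $\mathcal A_n$, we must check that the holomorphic action of $N(X)$ on $\Phi(X)$ is trivial. We may take $X$ connected. Every holomorphic representation of a compact complex torus is trivial. For the sphere, (2) shows that it suffices to prove $\dim\Phi(\mathbb P^1)\le1$.

Let $A$ be the algebra assigned to the antiperiodic circle. This circle is self-dual, with evaluation an annulus having two inbound ends. The value $E$ of $\Phi$ on that annulus is therefore a duality pairing of $A$ with itself. Equivalently, $E$ is a Morita equivalence between $A$ and $A^{op}$. Since $A_1=\mathbb C$, its entry $E_{11}$ is zero or a line. Capping the annulus with two discs gives $\Phi(\mathbb P^1)\cong E_{11}$, as required.

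Applying $\Phi$ to families and restricting to $\Delta^n$ now gives $\mathcal A_\bullet\to\mathcal D_\bullet$. Its realization inverts $W$. The factorization follows from Lemma 4 and (F3). ∎

## 5. Proof of Theorems A and B

**The twisted target.** Extension of scalars is a symmetric monoidal functor
$$I:\mathrm{Mod}_K\to\mathrm{Tw},\qquad I(M)=\mathbb K\otimes_KM=(G,\ y\mapsto K_y\otimes_KM).$$
The inclusions of the fibres $K_g\to\mathbb K$ are natural and multiplicative in $g$. Their $\mathbb K$-linear extensions $I(K_g)\to\mathbb K$ cover translation by $g$. On fibres they are the equivalences $K_y\otimes_KK_g\to K_{yg}$. So they trivialize the symmetric monoidal functor $I\tau$.

By the universal property of the pushout, $I$ descends to
$$\bar I:\mathrm{Mod}_K/G\to\mathrm{Tw}.$$
On bases, $I$ is constant at $G$ and the trivialization is translation by $g$. Hence the base of $\bar I$ is the projection to $*/G=BG$.

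By Proposition 1, $\mathbf k$ is a functor under $G$. We obtain a symmetric monoidal functor over $BG$,
$$\mathbf r=\bar I\circ(\mathbf k/G):\ |\mathcal D|/G\to\mathrm{Tw},\qquad\text{with}\quad \mathbf r p\simeq I\mathbf k .$$

**Projective modular functors.** Given $\Psi$, put $R_\Psi=\mathbf r\Psi$. Since $\mathbf r$ lies over $BG$, the multifunctor $R_\Psi$ lies over $\phi$. Explicitly, a multimorphism $x:(S_1,\dots,S_k)\to T$ gives $\mathbb K$-multilinear maps on fibres
$$R_\Psi(S_1)_{y_1}\otimes_K\cdots\otimes_KR_\Psi(S_k)_{y_k}\longrightarrow R_\Psi(T)_{\phi(x)y_1\cdots y_k}.$$
This is Theorem A for projective modular functors.

**Modular functors.** Given $\Phi$, take $\Phi'$ from Proposition 5 and put
$$Z_\Phi=\mathbf k\Phi',\qquad R_\Phi=\mathbf rp\Phi' .$$
Let $\phi$ be the projection of $p\Phi'$ to $BG$. Then $R_\Phi$ lies over $\phi$, and $R_\Phi\simeq IZ_\Phi$. The composite $|\mathcal D|\to|\mathcal D|/G\to BG$ factors through $*$, so $\phi$ is null-homotopic. The values of $Z_\Phi$ are given by Proposition 1.

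It remains to check that this $\phi$ is the multifunctor determined by the topological twisting of [KL]. Let $\overline\Phi$ be any projective modular functor with an equivalence $\overline\Phi q\simeq p\Phi$ of morphisms of stacks. To each isomorphism $f$ of families, the equivalence assigns an invertible holomorphic function $\lambda(f)$ comparing $\overline\Phi(qf)$ with $\Phi(f)$.

If $u$ lies fibrewise in $N(X)$, then $qu=1$, so $\lambda(fu)=\lambda(f)\lambda(u)$. In particular $\lambda$ restricts to a holomorphic character of $N(X)$, which is trivial by (2). Thus $\lambda(f)$ depends only on the spin isotopy class of $f$, and the equivalence is defined on $\mathcal A_\bullet$.

Realizing gives $\overline\Phi q\simeq p\Phi'q$ as symmetric monoidal functors $|\mathcal A|\to|\mathcal D|/G$. Lemma 4 and (F3) then give $\overline\Phi\simeq p\Phi'$ as functors to $|\mathcal D|/G$. So $\overline\Phi$ has the same $\phi$, and $R_{\overline\Phi}\simeq R_\Phi$. This proves both theorems. ∎

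**Remark.** Theorem B does not say that the topological twisting itself is trivial. On a mapping class group $\Gamma$, that twisting gives a class in $H^2(\Gamma;\mathbb C^\times)$, which [KL, Proposition 3] relates to the central charge. The homotopy class of $\phi$ on $B\Gamma$ records only its Bockstein in $H^3(\Gamma;\mathbb Z)$.

## References

[ABS] M. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3, suppl. 1 (1964).

[AS] D. Aretz, L. Stehouwer, *Super K-theory and group completion*, arXiv:2609.02407.

[B] L. Bers, *Fiber spaces over Teichmüller spaces*, Acta Math. 130 (1973).

[CHH] H. Chu, R. Haugseng, G. Heuts, *Two models for the homotopy theory of ∞-operads*, J. Topol. 11 (2018).

[CM] D.-C. Cisinski, I. Moerdijk, *Dendroidal sets and simplicial operads*, J. Topol. 6 (2013).

[EE] C. Earle, J. Eells, *A fibre bundle description of Teichmüller theory*, J. Differential Geom. 3 (1969).

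[G1] H. Grauert, *Analytische Faserungen über holomorph-vollständigen Räumen*, Math. Ann. 135 (1958).

[G2] H. Grauert, *On Levi's problem and the imbedding of real-analytic manifolds*, Ann. of Math. 68 (1958).

[GGN] D. Gepner, M. Groth, T. Nikolaus, *Universality of multiplicative infinite loop space machines*, Algebr. Geom. Topol. 15 (2015); arXiv:1305.4550.

[Gy] D. Grayson, *Higher algebraic K-theory II (after Daniel Quillen)*, Lecture Notes in Math. 551 (1976).

[H] J. Hubbard, *Teichmüller Theory and Applications to Geometry, Topology, and Dynamics*, vol. 1, Matrix Editions, 2006.

[HA] J. Lurie, *Higher Algebra*, 2017.

[HKK] P. Hu, D. Kriz, I. Kriz, *Field theories, stable homotopy theory and Khovanov homology*, arXiv:1203.4773.

[HST] H. Hohnhold, S. Stolz, P. Teichner, *From minimal geodesics to supersymmetric field theories*, CRM Proc. Lecture Notes 50 (2010).

[KL] I. Kriz, L. Lai, *On the definition and K-theory realization of a modular functor*, arXiv:1310.5174.

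[S1] G. Segal, *K-homology theory and algebraic K-theory*, Lecture Notes in Math. 575 (1977).

[S2] G. Segal, *The definition of conformal field theory*, London Math. Soc. Lecture Note Ser. 308 (2004).
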